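\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eval}{\textsc{Eval}}
\newcommand{\cut}{\textsc{Cut}}
\newcommand{\Maj}{\mathrm{Maj}}

\title{No Short Cuts:\\ Approximate Envy-Freeness in Connected Chore Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the division of a heterogeneous chore among $n$ agents, each of whom must receive a single interval. An envy-free division always exists. If the resource is desirable rather than a chore, a connected division in which envy is bounded by a factor of $2+o(1)$ can moreover be computed in polynomial time. We show that for chores no such guarantee is possible, whatever the factor. In the Robertson--Webb model, three agents can achieve every factor greater than $1$ with a bounded number of queries, whereas four or more agents cannot achieve any finite factor, even if they have only two distinct cost functions. When the costs are piecewise constant and given explicitly, finding a connected division that is envy-free up to a factor of $\rho$ is PPAD-complete for every constant $\rho\ge 1$, and even for $\rho=2^n$.
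\end{abstract}

\section{Introduction}

A storm has left a long beach covered with debris, and the nearby villages have agreed to clear it. To avoid hauling equipment back and forth, each village will take one continuous stretch. The villages disagree about which parts are hardest: one owns a tractor that is useless on rocks, while another has boats but few hands. Nobody expects a perfect division. They ask only that no village should find its own stretch ten times as burdensome as a stretch given to someone else. How can such a division be found?

This problem is known as \emph{chore division} \citep{Gardner78}, and it is the counterpart of cake cutting for an undesirable resource. In both problems, an envy-free allocation with connected pieces always exists \citep{Su99}. The proofs are topological and do not yield efficient algorithms, so it is natural to look for approximations. For cakes this has been a success. Any multiplicative factor greater than $1$ can be achieved with polynomially many queries,\footnote{\citet{BranzeiNi22} achieve additive envy $\varepsilon'$ with $O(n/\varepsilon')$ queries. For $\varepsilon\le1$ and $\varepsilon'=\varepsilon/(2n)$, every agent then has value at least $1/(2n)$, so the factor is at most $1+\varepsilon$.} and a factor of $2+o(1)$ can be achieved in polynomial time \citep{ArunachaleswaranBaKu19,BarmanKu23}.

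For chores, additive guarantees say little. In any proportional allocation each agent bears at most $1/n$ of her total cost, so her additive envy is at most $1/n$, even if another agent's piece would cost her nothing. The meaningful question is whether the multiplicative guarantees carry over. To our knowledge, this question has been open in both directions: no finite factor was known to be attainable for general $n$, either with a bounded number of queries or in polynomial time, and no constant factor greater than $1$ had been ruled out.

In this paper, we settle the question in both models. No finite factor is attainable.

\subsection{Our Results}

Call a connected allocation \emph{$\rho$-envy-free} if no agent's cost for her own piece exceeds $\rho$ times her cost for another piece. Table~\ref{tab:summary} compares our results with what is known for cakes.

\begin{table}[ht]
\centering
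\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
Task & Cake & Chore\\ \hline\hline
Factor $1+\varepsilon$, bounded queries, $n=3$ & Yes & Yes (Thm.~\ref{thm:three})\\ \hline
Some finite factor, bounded queries, $n\ge4$ & Yes, $1+\varepsilon$ & No (Thm.~\ref{thm:four})\\ \hline
Factor $2^n$, polynomial time, explicit input & Yes, $2+o(1)$ & PPAD-complete (Thm.~\ref{thm:ppad})\\ \hline
\end{tabular}
\caption{Multiplicative approximation of envy-freeness with connected pieces.}
\label{tab:summary}
\end{table}

In Section~\ref{sec:rw}, we consider the Robertson--Webb query model and find an abrupt transition. For three agents, a $(1+\varepsilon)$-envy-free allocation can be found with $O(1/\varepsilon)$ queries. For every $n\ge4$ and every $\rho$, no deterministic algorithm finds a $\rho$-envy-free allocation with a number of queries that depends only on $n$ and $\rho$.

The impossibility builds on an idea of \citet{ElkindSeSu22}. To show that maximin shares under separation constraints cannot be computed exactly, they replace the agent with oracles for an increasing function and its inverse, and let an adversary keep one special point of the function away from all points that the algorithm has seen. Their conclusion disappears once an error is allowed, because binary search then applies. We observe that for chores such an argument can be run on the \emph{logarithm} of the costs. A factor of $\rho$ becomes a bounded additive error on a scale of unbounded length, and binary search no longer gives a bound.

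In Section~\ref{sec:explicit}, we show that lack of information is not the only obstacle. For explicitly given piecewise constant costs, finding a $\rho$-envy-free allocation is PPAD-complete, even when $\rho$ is exponential in $n$. The reduction exploits a separation constraint that envy imposes by itself: an agent who bears a positive cost does not tolerate two cuts inside an interval that costs her nothing, no matter how large $\rho$ is.

\subsection{Related Work}

For connected cake cutting, \citet{Stromquist08} proved that exact envy-freeness cannot be attained with finitely many queries when $n\ge3$. The dependence of the query complexity on an additive error was studied by \citet{BranzeiNi22}, \citet{HollenderRu25}, and \citet{MackenzieSu26}. Polynomial-time algorithms with constant additive or multiplicative error were given by \citet{ArunachaleswaranBaKu19}, \citet{GoldbergHoSu20}, and \citet{BarmanKu23}.

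The work closest to ours is that of \citet{KawaseRoSa26}, who proved that connected envy-free division with explicit piecewise constant densities is PPAD-complete, for both cakes and chores. Their hardness tolerates an inverse polynomial additive error, which corresponds to a factor of $1+1/\mathrm{poly}(n)$. All densities in their instances are within a factor of $2$ of each other, so pieces of equal length are already $2$-envy-free there. We use their result for membership in PPAD, but our reduction is different from theirs.

If pieces may be disconnected, an exactly envy-free division of a chore can be found with a bounded number of queries \citep{DehghaniFaHa18}, and indeed with polynomially many \citep{Aziz26}. Connectivity is therefore essential to Theorem~\ref{thm:four}. For connected chores, \citet{HeydrichSt15} studied the price of fairness, and \citet{SunLi26} studied the existence of almost envy-free allocations of indivisible items.

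We borrow several further tools. Our three-agent algorithm moves two knives as in the procedure of \citet{BarbanelBr04} for cakes. Our adversary maintains a window that shrinks by a constant factor with each query, as in the lower bounds of \citet{BranzeiNi22}. Our hardness proof starts from the \textsc{Pure-Circuit} problem of \citet{DeligkasFeHo24}. It uses intervals that matter to only one agent, a device also found in \citet{GoldbergHoSu20} and \citet{KawaseRoSa26}, and it corrects unreliable components by majority voting, following \citet{Neumann56}.

\section{Preliminaries}

The chore is the interval $[0,1]$, and there are $n$ agents. Agent $i$ has an integrable nonnegative \emph{density} $f_i$, and her \emph{cost} for an interval is $c_i(x,y)=c_i([x,y])=\int_x^y f_i$. We normalize so that $c_i(0,1)=1$. A cost function is \emph{piecewise constant}, or \emph{strictly positive}, if its density is.

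An \emph{allocation} consists of cuts $0=x_0\le x_1\le\dots\le x_n=1$ and a bijection between the agents and the \emph{pieces} $[x_{k-1},x_k]$. Thus the whole chore is allocated, and every piece is connected. We write $A_i$ for the piece of agent $i$. A piece is \emph{inner} if it is neither the first nor the last.

\begin{definition}
For $\rho\ge1$, an allocation is \emph{$\rho$-envy-free} if $c_i(A_i)\le\rho\cdot c_i(A_j)$ for all agents $i$ and $j$. It is \emph{envy-free} if this holds with $\rho=1$.
\end{definition}

The definition is unaffected if we rescale the interval or multiply an agent's costs by a positive constant. In our constructions we therefore use whichever interval and units are convenient.

In the model of \citet{RobertsonWe98}, an algorithm learns about the costs through two kinds of queries:
\begin{itemize}
\item $\eval_i(x,y)$ returns $c_i(x,y)$.
\item $\cut_i(x,\alpha)$ returns the smallest $y\ge x$ with $c_i(x,y)=\alpha$, or reports that there is none.
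\end{itemize}
Algorithms in this model are deterministic and may query and output arbitrary real points. An algorithm for given $n$ and $\rho$ is \emph{bounded} if there is a number $q$ such that it makes at most $q$ queries on every instance.

\section{Robertson--Webb Query Model}
\label{sec:rw}

\subsection{Three Agents}

Two agents can divide a chore without envy by cut-and-choose. We begin by showing that three agents can come arbitrarily close.

\begin{theorem}
\label{thm:three}
For $n=3$ and every $\varepsilon\in(0,1]$, a $(1+\varepsilon)$-envy-free allocation can be computed with $O(1/\varepsilon)$ queries.
\end{theorem}

\begin{proof}
Ask each agent to cut the chore into three pieces of cost $1/3$. Call an agent \emph{left-blocked} if, in her partition, the left piece is the unique cheapest piece for both other agents. That piece then costs them less than $1/3$, so her first cut is strictly to the left of theirs. Hence at most one agent is left-blocked. Symmetrically, at most one agent is right-blocked. We may therefore assume that agent~1 is neither. Let $x$ and $y$ be her cuts.

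If agents 2 and 3 can be given distinct pieces that are cheapest for them, we obtain an envy-free allocation. Otherwise they have the same unique cheapest piece, which must be the middle one. For $i\in\{2,3\}$, fix $s_i=\min\{c_i(0,x),c_i(y,1)\}>0$, and let $\delta=\varepsilon/12$.

We now widen the middle piece in rounds, keeping $c_1(0,x)=c_1(y,1)$. A round is performed as long as the middle piece is the unique cheapest piece for both agents 2 and 3. At the start of a round, each outer piece costs agent $i\in\{2,3\}$ more than $s_i/2$: it costs more than the middle piece, and the two together contain an original outer piece. So we can find points $x_i<x$ and $y_i>y$ with
\[
c_i(x_i,x)=c_i(y,y_i)=\delta s_i .
\]
Let $x^*=\max\{x_2,x_3\}$ and $y^*=\min\{y_2,y_3\}$. If $c_1(x^*,x)\le c_1(y,y^*)$, move $x$ to $x^*$, and move $y$ to a point of $[y,y^*]$ that restores agent 1's equality. Otherwise, move $y$ to $y^*$, and move $x$ to a point of $[x^*,x]$ that restores it.

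A round takes $O(1)$ queries and raises the cost of the middle piece by at least $\delta s_i$ for some $i\in\{2,3\}$. It starts only if this cost is below $s_i$ for both agents. Hence there are at most $2/\delta+1$ rounds.

At the end, one of the two agents, say agent 2, finds an outer piece cheapest and receives it. Agent 1 receives the other outer piece. She has no envy, as both outer pieces cost her the same and the middle piece costs her at least $1/3$. Agent 3 receives the middle piece. Let $\sigma>s_3/2$ be her cost for the cheaper outer piece before the last round. Now the middle piece costs her at most $\sigma+2\delta s_3$, and each outer piece costs her at least $\sigma-\delta s_3$. The ratio is at most $(1+4\delta)/(1-2\delta)\le1+12\delta=1+\varepsilon$.
\end{proof}

\subsection{Four or More Agents}

The algorithm above works because a few queries reveal the scale $s_i$ on which the decisive comparisons take place. With one more agent, this scale can be hidden.

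\begin{theorem}
\label{thm:four}
For every $n\ge4$ and every $\rho\ge1$, no bounded algorithm always computes a $\rho$-envy-free allocation. This holds even if there are only two distinct cost functions, both piecewise constant and strictly positive.
\end{theorem}

We reduce from the following problem. It has the same oracles as the problem \textsc{FindSum1} of \citet{ElkindSeSu22}, but it asks only for a rough answer.

\begin{framed}
\noindent Problem \textsc{FindKnee}$(\Lambda,C,k,T)$, where $\Lambda>1$, $C,T>0$, and $k$ is a positive integer.

\smallskip
\noindent\textbf{Input:} An increasing piecewise linear bijection $g:[0,T]\to[0,T]$, accessible through queries for $g(x)$ and $g^{-1}(y)$. It is promised to have a \emph{knee}: a point $t$ with $t>C$ and $T-g(t)>C$ such that $g$ has slope at least $\Lambda$ on $[0,t]$ and at most $1/\Lambda$ on $[t,T]$.

\smallskip
\noindent\textbf{Output:} A list of $k$ points, one of which is within distance $C$ of $t$.
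\end{framed}

\begin{lemma}
\label{lem:knee}
If $T=(2\Lambda)^q(\Lambda+1)(2k+2)C$, then no algorithm solves \textsc{FindKnee}$(\Lambda,C,k,T)$ with at most $q$ queries.
\end{lemma}

\begin{proof}
An adversary maintains points $a<b$ and a number $S$ with the following properties. The function $g$ has been fixed on $[0,a]$ with slope at least $\Lambda$, and on $[b,T]$ with positive slope at most $1/\Lambda$. Moreover, $b-a\ge S$ and $g(b)-g(a)\ge S$. Initially $a=g(a)=0$ and $b=g(b)=S=T$.

A query about the fixed part is answered accordingly. Any other query is answered as follows, and $g$ is extended linearly up to the new value of $a$ or $b$.
\begin{itemize}
\item Suppose the query is $g(x)$. If $x-a\le S/(2\Lambda)$, answer $g(a)+S/2$ and move $a$ to $x$. Otherwise, answer $g(b)-\min\{S/2,(b-x)/\Lambda\}$ and move $b$ to $x$.
\item Suppose the query is $g^{-1}(y)$. If $g(b)-y\le S/(2\Lambda)$, answer $b-S/2$ and move $b$ to this point. Otherwise, answer $a+\min\{S/2,(y-g(a))/\Lambda\}$ and move $a$ to this point.
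\end{itemize}
In each case the new linear part has a permitted slope, and the properties hold with $S/(2\Lambda)$ in place of $S$.

When the algorithm stops, the properties therefore hold with $S=(\Lambda+1)d$, where $d=(2k+2)C$. The interval $(a+C,a+d]$ has length greater than $2kC$, so it contains a point $t$ at distance greater than $C$ from all $k$ output points. The adversary sets $g(t)=g(b)-d$ and completes $g$ linearly. The slope on $[a,t]$ is at least $(S-d)/d=\Lambda$, and the slope on $[t,b]$ is at most $d/(S-d)=1/\Lambda$. Also $t>C$ and $T-g(t)\ge d>C$. Thus $t$ is the knee, and the output is wrong.
\end{proof}

Fix $n\ge4$ and $\rho\ge1$, and let
\[
C=\ln(1+\rho),\qquad \Lambda=3\rho\, C(1+\rho)^n .
\]
Note that $C\ge\ln2$ and $\Lambda>1$. Given an input $g$ of \textsc{FindKnee}, let the chore be $[0,T]$. Two agents have type $L$ and the other $n-2\ge2$ agents have type $R$, with costs
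\[
c_L(x,y)=e^{T-x}-e^{T-y},\qquad c_R(x,y)=e^{g(y)}-e^{g(x)} .
\]
Informally, to the left of the knee the costs of type $R$ change much faster than those of type $L$, and to the right of it the opposite is true. The two types can share the inner pieces only where these regimes meet.

\begin{lemma}
\label{lem:reveal}
Every $\rho$-envy-free allocation of this instance has one of its cuts $x_1,\dots,x_{n-1}$ within distance $C$ of the knee $t$.
\end{lemma}

\begin{proof}
We first bound the size of the pieces.
\begin{enumerate}[label=(\roman*)]
\item If an agent of type $L$ holds a piece $[x,y]$ other than the last, then $y-x\le C$. Indeed, the last piece costs her at most $e^{T-y}$, so $e^{T-x}-e^{T-y}\le\rho e^{T-y}$.
\item If an agent of type $R$ holds a piece $[x,y]$ other than the first, then $g(y)-g(x)\le C$. Indeed, the first piece costs her at most $e^{g(x)}$, so $e^{g(y)}-e^{g(x)}\le\rho e^{g(x)}$.
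\end{enumerate}

Suppose that $x_{n-1}\le t$. Since $T-g(t)>C$, by (ii) the owner of the last piece has type $L$. There are at least two agents of type $R$, so one of them holds an inner piece $[x,y]$. All inner pieces lie in $[0,t]$. By (i) and (ii), each of them has length at most $C$, and $y-x\le C/\Lambda$. Hence $x_{n-1}\le x+nC$. Also $T-x_{n-1}\ge T-t\ge\Lambda(T-g(t))>\ln2$. It follows that
\[
c_L(x_{n-1},T)\ \ge\ \frac{e^{T-x_{n-1}}}{2}\ \ge\ \frac{e^{T-x}}{2(1+\rho)^n}\ >\ \rho\cdot\frac{C}{\Lambda}\,e^{T-x}\ \ge\ \rho\cdot c_L(x,y),
\]
a contradiction.

Suppose next that $x_1\ge t$. Since $t>C$, by (i) the owner of the first piece has type $R$. So some agent of type $L$ holds an inner piece $[x,y]$. All inner pieces lie in $[t,T]$. By (i) and (ii), $g$ increases by at most $C$ on each of them, and $g(y)-g(x)\le C/\Lambda$. Hence $g(y)\le g(x_1)+nC$. Also $g(x_1)\ge\Lambda t>\ln2$. It follows that
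\[
c_R(0,x_1)\ \ge\ \frac{e^{g(x_1)}}{2}\ \ge\ \frac{e^{g(y)}}{2(1+\rho)^n}\ >\ \rho\cdot\frac{C}{\Lambda}\,e^{g(y)}\ \ge\ \rho\cdot c_R(x,y),
\]
again a contradiction.

Thus $x_1<t<x_{n-1}$, and some inner piece $[x,y]$ contains $t$. If its owner has type $L$, then $t-x\le C$ by (i). Otherwise, $t-x\le(g(t)-g(x))/\Lambda\le C$ by (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Consider an algorithm that makes at most $q$ queries. Both cost functions above have total cost $e^T-1$, so their normalization does not depend on $g$. A query to an agent of type $L$ can be answered without knowing $g$. For type $R$, an $\eval$ query needs two values of $g$, and a $\cut$ query needs one value of $g$ and at most one value of $g^{-1}$. So we can run the algorithm against the adversary of Lemma~\ref{lem:knee}, with $k=n-1$ and $2q$ queries. This yields a function $g$ whose knee is farther than $C$ from all the output cuts. By Lemma~\ref{lem:reveal}, the output is not $\rho$-envy-free.

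The densities in this instance are strictly positive. To make them piecewise constant, mark $0$, $T$, and every point that occurs in a query, an answer, or the output. Replace each density by its average between consecutive marks. This changes neither the answers to the queries nor the costs of the output pieces, so the algorithm fails on the new instance as well.
\end{proof}

\begin{remark}
For strictly positive costs and $\rho>1$, the word ``bounded'' in Theorem~\ref{thm:four} cannot be replaced by ``finite''. An envy-free allocation then has no empty piece, so all its pieces have positive cost for all agents. By continuity, every sufficiently close allocation is $\rho$-envy-free. Searching through finer and finer grids therefore terminates on every instance.
\end{remark}

\section{Explicit Piecewise Constant Costs}
\label{sec:explicit}

We now assume that each density is given as a list of rational breakpoints and values, written in binary.

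\begin{theorem}
\label{thm:ppad}
Let $\rho(n)\ge1$ be a rational number computable in time polynomial in $n$, such as a constant or $2^n$. Given explicit piecewise constant costs for $n$ agents, computing a $\rho(n)$-envy-free allocation is PPAD-complete.
\end{theorem}

\citet{KawaseRoSa26} showed that computing an exactly envy-free allocation of a chore is in PPAD for such inputs, so only hardness needs a proof. We reduce from the following problem, which is PPAD-complete \citep{DeligkasFeHo24}.

\begin{framed}
\noindent Problem \textsc{Pure-Circuit}.

\smallskip
\noindent\textbf{Input:} A set $V$ of nodes and a set of gates, each on three distinct nodes $u,v,w$. A NOR gate has inputs $u,v$ and output $w$. A PURIFY gate has input $u$ and outputs $v,w$. Every node is an output of exactly one gate.

\smallskip
\noindent\textbf{Output:} An assignment $z:V\to\{0,1,\bot\}$ satisfying all gates:
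\begin{itemize}[nosep]
\item NOR: if $z_u=z_v=0$, then $z_w=1$; if $z_u=1$ or $z_v=1$, then $z_w=0$.
\item PURIFY: at least one of $z_v,z_w$ is in $\{0,1\}$; if $z_u\in\{0,1\}$, then $z_v=z_w=z_u$.
\end{itemize}
\end{framed}

We first pass to a combinatorial problem in which $\rho$ no longer appears. Within it, we build one gadget for monotone formulas and another that copies and negates a bit.

\subsection{Zones}

\begin{definition}
A \emph{zone system} of integer length $W$ consists of a set of \emph{fixed zones} and a nonempty set of \emph{wires}. Each wire has one or more \emph{primary zones} and at most one \emph{secondary zone}. Every zone is an open interval with integer endpoints in $[1,W-1]$, and the zones of any one wire have pairwise disjoint closures.
\end{definition}

\begin{definition}
A \emph{configuration} divides $[0,W]$ into a sequence of consecutive closed \emph{segments}, possibly of length zero. Some segments \emph{host} one wire each, and no wire is hosted twice. The following must hold.
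\begin{enumerate}[label=(C\arabic*)]
\item A segment that hosts a wire lies in the closure of one of the wire's zones; we say that the wire \emph{sits} in that zone. Any other segment lies in the closure of a fixed zone, or in $[p,p+1]$ for some integer $p$.
\item No segment is contained in a fixed zone.
\item If some segment is contained in a primary zone of a wire, then the wire sits in one of its primary zones. If some segment is contained in its secondary zone, then the wire is hosted.
\item At most $b-a-1$ wires sit in a zone $(a,b)$.
\end{enumerate}
The \emph{value} of a wire is $0$ if it sits in one of its primary zones, and $1$ otherwise.
\end{definition}

\begin{lemma}
\label{lem:zones}
Given a zone system and a rational $\rho\ge1$, one can construct an instance with piecewise constant costs such that every $\rho$-envy-free allocation yields a configuration. Both steps take time polynomial in $W$ and the size of their input. The number of agents does not depend on $\rho$.
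\end{lemma}

\begin{proof}
There is one agent for each wire, a \emph{crew} of $2W+1$ agents for each fixed zone, and two further crews $G_1$ and $G_2$ of the same size. Let $n$ be the total number of agents, and set
\[
\lambda=\frac1{\rho^2n},\qquad \mu=\frac{\lambda}{2\rho W}.
\]

The chore is $[-1,W+1]$. On its two \emph{ends}, $[-1,0]$ and $[W,W+1]$, every agent has density $1$. For $p=1,\dots,W-1$, \emph{post} $p$ is the interval $[p-\frac14,p+\frac14]$. It is divided into $n$ equal \emph{cells}, one for each agent. For odd $p$ the cells of $G_1$ come first and those of $G_2$ come last, and for even $p$ it is the other way round. The remaining cells form the \emph{core} of the post. Thus, between any cell of $G_1$ and any cell of $G_2$ there is an entire core.

Within $[0,W]$, an agent has positive density only on her own cells. Her cell in post $p$ has the following cost, spread uniformly:
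\begin{itemize}[nosep]
\item $0$, if $p$ lies in the fixed zone of her crew or in one of her primary zones;
\item $\mu$, if $p$ lies in her secondary zone;
\item $2\rho$ otherwise, in which case we call the post \emph{heavy} for her.
\end{itemize}

Fix a $\rho$-envy-free allocation. We first show that at most $2W$ pieces are not contained in an end. Let $i$ hold length at least $1/n$ of the left end, and let $j$ hold length at least $1/n$ of the right end. If $i=j$, her piece contains $[0,W]$ and the claim is clear. Otherwise, since $i$ and $j$ bear positive costs, every piece has positive cost for both. A piece contained in $[0,W]$ therefore overlaps a cell of $i$ and a cell of $j$, so its interior contains the right endpoint of one of these cells. There are thus at most $2(W-1)$ such pieces. At most two further pieces have $0$ or $W$ in their interior, and the claim follows.

Consequently, every crew has a member whose piece lies in an end; call her its \emph{watcher}. A watcher's piece has the same cost for all agents. This cost is at most $1$, and it is at least $1/(\rho n)$ because of agent $i$. We obtain two facts:
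\begin{enumerate}[label=(\alph*),nosep]
\item Every agent bears cost at most $\rho$, so her piece does not contain her whole cell in a post that is heavy for her.
\item Every piece costs every watcher at least $\lambda$.
\end{enumerate}
A piece that contains no core cannot overlap both a cell of $G_1$ and a cell of $G_2$. For the watcher of one of these two crews, its cost therefore comes from the ends alone. By (b), we get a third fact:
\begin{enumerate}[label=(\alph*),nosep,start=3]
\item A piece that contains no core costs every agent at least $\lambda$.
\end{enumerate}

Now move every cut in the left end to $0$, every cut in the right end to $W$, and every cut in post $p$ to $p$. This turns the pieces into segments. Let a wire be hosted by its agent's segment if her piece contains a core, and leave it unhosted otherwise. We check the four conditions.

For (C1), note that if an integer $p$ is interior to a segment, then the corresponding piece contains all of post $p$. By (a), this post is not heavy for the owner. This proves (C1) for the segments of crew members. The piece of an unhosted wire contains no core, so its segment has no integer in its interior. The piece of a hosted wire contains the core of some post $p$, and by (a), $p$ lies in one of the wire's zones. Both endpoints of that zone are heavy for the wire, so the segment lies in its closure. Distinct pieces contain distinct cores, which also gives (C4).

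Finally, if a segment is contained in a zone $Z$, then the corresponding piece avoids the ends and meets only posts $p\in Z$. If $Z$ is fixed, the piece costs its watcher nothing, contrary to (b). This proves (C2). If $Z$ is a primary zone of a wire, then the wire's agent must bear cost $0$. By (c) the wire is hosted, and it does not sit in its secondary zone, where its cost would be at least $\mu$. If $Z$ is the secondary zone of a wire, then its agent bears cost at most $\rho W\mu<\lambda$, so the wire is hosted by (c). This proves (C3).
\end{proof}

Our zone system will be made of \emph{boxes} and \emph{strips}, which occupy pairwise disjoint closed intervals. In the next two subsections, we fix an arbitrary configuration.

\subsection{Monotone Formulas}

A \emph{box} is an interval $[s,s+5]$ with $s$ an integer. It contains two zones, $D=(s,s+5)$ and $U=(s+1,s+4)$. The zone $D$ is the secondary zone of some wires, called the \emph{inputs} of the box. The zone $U$ is a primary zone of a single wire, which \emph{owns} the box. A \emph{formula wire} is a wire all of whose primary zones lie in boxes.

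\begin{lemma}
\label{lem:box}
A formula wire has value $1$ if each box that it owns has at least five inputs of value $1$. It has value $0$ if it owns a box all of whose inputs have value $0$.
\end{lemma}

\begin{proof}
Suppose a box has five inputs of value $1$. By (C4), at most four of them sit in $D$, so one of them is not hosted. By (C3), no segment is contained in $D$. Since $D$ contains the closure of $U$, the owner does not sit in $U$. This proves the first statement.

Suppose all inputs of a box have value $0$, so that no wire sits in $D$. Consider a segment containing $s+\frac52$. By (C1), either it hosts the owner, which then sits in $U$, or it lies in $[s+2,s+3]\subset U$. In the latter case, the owner has value $0$ by (C3).
\end{proof}

\subsection{Copying and Negating}

Let $\ell\ge7$ be an odd integer, $M=11(\ell+1)$, and $m=5M$; note that $M$ is even. Up to an integer translation, a \emph{strip} occupies $[-1,8m+21]$. It has \emph{positions} $j=0,\dots,m$, with associated intervals $Z_j=(8j,8j+20)$. There are three kinds of positions.
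\begin{itemize}
\item If $j\equiv0\pmod M$, the position is \emph{empty} and has no zone.
\item If $j\equiv\pm3\pmod M$, the position is a \emph{port}. The interval $Z_j$ is the secondary zone of twenty \emph{port wires}.
\item All other positions are \emph{regular}. The interval $Z_j$ is a fixed zone, and there is a wire, the \emph{tap} at $j$, whose only primary zone is $(8j-1,8j+21)$.
\end{itemize}
For $k=0,\dots,4$, \emph{window} $k$ consists of the $11\ell$ regular positions $kM+6,\dots,(k+1)M-6$. We divide it into eleven consecutive \emph{blocks} of $\ell$ positions. A block \emph{shows} $\beta\in\{0,1\}$ if all its taps at even positions have value $\beta$ and all its taps at odd positions have value $1-\beta$. A block may show neither value.

Intuitively, consecutive segments advance along the strip two positions at a time. An empty position forces them onto the odd positions, and a port whose wires sit elsewhere forces them back onto the even ones.

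\begin{lemma}
\label{lem:strip}
In every strip, the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item For some $b\in\{1,\dots,11\}$, block $b$ of each of the five windows shows a value.
\item If all port wires of the strip have value $\beta$, then in at least three windows every block shows $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I=[10,8m+10]$. Positions $1$ and $m-1$ are regular, and of any two consecutive positions at least one is regular. Hence every interval $[p,p+1]$ that meets $I$ is contained in a fixed zone. By (C1) and (C2), a segment that meets $I$ therefore either hosts a wire sitting in a zone of some position $j$, or hosts no wire and lies in the closure of some fixed zone $Z_j$. We say that any segment of one of these two kinds is \emph{attached} to $j$, choosing one such $j$ if there are several. A segment attached to $j$ lies in $[8j-1,8j+21]$.

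Call a position \emph{used} if a segment is attached to it. A regular position is used if and only if its tap has value $0$. Indeed, a segment in the closure of $Z_j$ is contained in the tap's primary zone, so (C3) applies.

Call position $j$ \emph{active} if no segment is contained in $Z_j$. Regular positions are active by (C2). A segment $[x,y]$ attached to $j$ is \emph{left-anchored at $j$} if $x\le8j$, and \emph{right-anchored at $j$} if $y\ge8j+20$. If $j$ is active, at least one of these holds. We make three observations. Each has a mirror image, because reflection maps position $j$ to $m-j$ and preserves its kind and parity.

\begin{enumerate}[label=(\roman*)]
\item \emph{Suppose a segment is right-anchored at $j\le m-2$. If $j+2$ is active, the next segment is right-anchored at $j+2$. If $j+2$ is unused and $j+1$ is active, the next segment is right-anchored at $j+1$.}

To see this, let the next segment be $[y,y']$, so $8j+20\le y\le8j+21$. It meets $I$, and it can only be attached to $j$, $j+1$, or $j+2$. The point $y$ lies in both $Z_{j+1}$ and $Z_{j+2}$. In the first case we get $y'\ge8(j+2)+20$, which rules out $j$ and $j+1$. In the second case we get $y'\ge8(j+1)+20$, which rules out $j$.

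\item \emph{Suppose consecutive segments are right-anchored at $j_0<\dots<j_r$. Then a position $j$ with $j_0+3\le j<j_r$ is used only if it is one of these.}

Indeed, earlier segments end no later than $8j_0+21<8j-1$, and later segments start no earlier than $8j_r+20>8j+21$.

\item \emph{If $j$ is the middle position of a block, then some segment is left-anchored or right-anchored at $j-1$, $j$, or $j+1$.}

Indeed, a segment containing $8j+10$ is attached to one of these three regular positions.
\end{enumerate}

For part (a), take any block of window $k$ and the segment given by (iii). Suppose it is right-anchored. Positions $kM+4,\dots,(k+1)M-4$ are regular. By (i), the following segments are right-anchored at every second position, up to $(k+1)M-5$ or $(k+1)M-4$. By (ii) and $\ell\ge7$, in each later block of the window the used positions are exactly those of one parity. So every later block shows a value. If the segment is left-anchored, the same holds for every earlier block.

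It follows that no block lies strictly between two blocks of its window that show no value. Each window thus has at most two such blocks. These account for at most ten of the eleven indices $b$, which proves (a).

For part (b), first consider the ports. If $\beta=0$, they are unused. If $\beta=1$, then by (C4) one of the twenty wires of each port is not hosted, so all ports are active by (C3). Empty positions are never used, and the neighbors of ports and empty positions are regular. Hence one of the two cases of (i) applies at every $j\le m-2$.

Take any window and a segment given by (iii) for one of its blocks. Suppose it is right-anchored, and let $k$ be a later window. Applying (i) repeatedly, we reach $kM-2$ or $kM-1$. As $kM$ is empty, the step from $kM-2$ leads to $kM-1$. In both cases we next reach $kM+1$. From there, the sequence continues with
\begin{align*}
&kM+3,\ kM+5,\ \dots,\ (k+1)M-5 &&\text{if }\beta=1,\\
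&kM+2,\ kM+4,\ \dots,\ (k+1)M-4 &&\text{if }\beta=0.
\end{align*}
By (ii), the used positions of window $k$ are the odd ones if $\beta=1$ and the even ones if $\beta=0$. So every block of window $k$ shows $\beta$. If the segment is left-anchored, the same holds for every earlier window. Hence no window lies strictly between two windows that fail to show $\beta$ throughout, and at most two windows fail.
\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:ppad}]
Given an instance of \textsc{Pure-Circuit}, we create one strip for each node. Consider block $b$ of window $k$ in the strip of node $u$. Let $E^u_{k,b}$ be the set of its taps at even positions, and $O^u_{k,b}$ the set of its taps at odd positions. We call these sets \emph{bundles}. In a configuration, a bundle has value $\beta$ if all its taps have value $\beta$; otherwise it has no value.

Regard the bundles as variables. Let $\Maj(E^u_b)$ be the conjunction of the ten clauses obtained by taking the disjunction of three of the five bundles $E^u_{0,b},\dots,E^u_{4,b}$. Define $\Maj(O^u_b)$ likewise. We assign a formula to each node, according to the gate of which it is an output. For a NOR gate with inputs $u,v$ and output $w$, let
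\[
\varphi_w=\Maj(O^u_1)\wedge\Maj(O^v_1).
\]
For a PURIFY gate with input $u$ and outputs $v,w$, let
\[
\varphi_v=\bigwedge_{b=1}^{11}\Maj(E^u_b),\qquad \varphi_w=\bigvee_{b=1}^{11}\Maj(E^u_b).
\]
We expand the last formula by distributivity, so that each of its clauses is the union of one clause from each $\Maj(E^u_b)$. Every formula is then a conjunction of a constant number of clauses.

Call a formula \emph{true} if each clause contains a bundle of value $1$, and \emph{false} if some clause consists of bundles of value $0$. A majority formula is true if three of its bundles have value $1$, and false if three have value $0$. A conjunction is true if all its terms are true, and false if one of them is false. The expanded disjunction is true if one of its terms is true, and false if all of them are false.

Each of the $200$ port wires in the strip of a node $v$ is a formula wire that owns one box for each clause of $\varphi_v$. The inputs of this box are five taps from each bundle in the clause. No tap is an input of two boxes, and taps that are not needed get no secondary zone. There are $O(|V|)$ boxes, so some $\ell=O(|V|)$ provides enough taps. We lay out all strips and boxes one after another and obtain a zone system of polynomial size and length. Lemma~\ref{lem:zones} determines the number $n$ of agents, and we apply it with $\rho=\rho(n)$.

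Given a $\rho$-envy-free allocation, compute the corresponding configuration. Set $z_v=\beta$ if all port wires in the strip of $v$ have value $\beta$, and $z_v=\bot$ if they disagree. By Lemma~\ref{lem:box}, $z_v=1$ if $\varphi_v$ is true, and $z_v=0$ if $\varphi_v$ is false. By Lemma~\ref{lem:strip}(b), the following hold for every node $u$ and every $b$:
\begin{itemize}[nosep]
\item if $z_u=1$, then $\Maj(E^u_b)$ is true and $\Maj(O^u_b)$ is false;
\item if $z_u=0$, then $\Maj(E^u_b)$ is false and $\Maj(O^u_b)$ is true.
\end{itemize}

Consider a NOR gate. If $z_u=z_v=0$, then $\varphi_w$ is true, so $z_w=1$. If $z_u=1$ or $z_v=1$, then $\varphi_w$ is false, so $z_w=0$.

Consider a PURIFY gate. If $z_u=1$, then $\varphi_v$ and $\varphi_w$ are both true, and if $z_u=0$, they are both false. In either case $z_v=z_w=z_u$. Whatever $z_u$ is, Lemma~\ref{lem:strip}(a) gives an index $b$ for which all five bundles $E^u_{k,b}$ have a value. Three of these values agree. If they are $0$, then $\varphi_v$ is false and $z_v=0$. If they are $1$, then $\varphi_w$ is true and $z_w=1$.

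Hence $z$ satisfies all gates, which completes the reduction.
\end{proof}

\section{Conclusion and Future Work}

We have shown that the multiplicative guarantees known for connected cake cutting have no counterpart for chores. With four or more agents, no factor can be guaranteed by a bounded number of queries. With explicit costs, achieving even an exponential factor is as hard as achieving exact envy-freeness. One way to see the difference is that a cake can be allocated partially, after which attaching an unenvied leftover to a piece creates envy by a factor of at most $2$. A leftover part of a chore may cost either neighbor arbitrarily more than her own piece.

We close with some directions for future work.
\begin{itemize}
\item How far must connectivity be relaxed? Exact envy-freeness is attainable with polynomially many queries if the number of pieces is unrestricted \citep{Aziz26}. Is a constant factor attainable when each agent may receive two intervals?

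\item Both of our constructions use densities that vary greatly. If each agent's density varies by a factor of at most $\Delta$, then pieces of equal length are $\Delta$-envy-free. What is the best factor, as a function of $\Delta$, that can be achieved in polynomial time?

\item Theorem~\ref{thm:four} is proved for deterministic algorithms. Does it extend to randomized algorithms that may fail with small probability?
\end{itemize}

\end{document}
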